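\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of the phase transition for random walks with reinforced memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baur proved that the strongly reinforced Shark Random Swim, a random walk with
$\alpha$-stable steps and a memory of preferential attachment type, has a
subcritical, a critical and a supercritical regime. We give a short,
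self-contained proof of his three limit theorems. All cluster sizes are written
exactly in terms of one i.i.d.\ sequence of random functions. A single pathwise
bound then settles the supercritical regime, and the other two follow from one
weak law of large numbers, applied on a linear and on a logarithmic scale. The
proof also covers the weaker reinforcement rule that Baur left open, and steps
in the normal domain of attraction of the stable law. We complete the picture
with a martingale proof of his two theorems on Elephant Random Walks, correcting
one constant.
\end{abstract}

\noindent{\bf Keywords:} Reinforced random walks, preferential attachment,
stable processes, birth processes.\newline
\noindent{\bf AMS Subject Classification:} 60G50; 60G52; 60F05; 60J80.

\section{Introduction}
Random walks that reuse their own past steps are among the simplest processes
with a long memory. The best known is the Elephant Random Walk (ERW) of Sch\"utz
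and Trimper~\cite{ScTr}. In one of its formulations, the walk repeats a
uniformly chosen earlier step with probability $p$, and otherwise takes a new
step $\pm1$. Businger~\cite{Bu} replaced the signs by isotropic $\alpha$-stable
vectors and called the result the Shark Random Swim (SRS). For more general
heavy-tailed steps, see Bertoin~\cite{Be} and Hu and Dong~\cite{HuDo}.

In these models all past steps are equally likely to be recalled.
Baur~\cite{Ba} let each step carry a weight, which grows by $b\geq0$ either
whenever the step is repeated (the \emph{reinforced} walk) or whenever it is
recalled, repeated or not (the \emph{strongly reinforced} walk). His central
result, \cite[Theorems 4.1--4.3]{Ba}, is a phase transition for the strongly
reinforced SRS. With $\kappa=(b+p)/(b+1)$, the position after $n$ steps is of
order $n^{1/\alpha}$, $(n\ln n)^{1/\alpha}$ or $n^\kappa$, according as
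$\alpha\kappa<1$, $\alpha\kappa=1$ or $\alpha\kappa>1$, and in each case the
limit process is identified.

The problem is to understand how often each step is repeated, that is, the sizes
of certain clusters. In~\cite{Ba}, which extends the method of~\cite{Bu}, this
takes several tools. The birth times of the clusters are squeezed simultaneously
between explicit bounds, which yields two arrays of comparison variables. Their
variances are controlled through higher moments of a branching process. A
further martingale counts half-edges, and the supercritical regime has its own
analysis, based on P\'olya urns and Beta limits.

Our purpose is to show that none of these tools is needed. The size of the $i$th
cluster after $n$ steps can be written \emph{exactly} as
\[
C_i(n)=f_i(x_i/y_n),\qquad\text{where } x_i\sim i\text{ and }y_n\sim n
\text{ almost surely,}
\]
and the $f_i$ are i.i.d.\ random functions. We use nothing about the dependence
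between $(f_i)$ and $(x_i),(y_n)$. Doob's inequality gives one bound for all
clusters at all times, $C_i(n)\leq KG_i(n/i)^\kappa$, with $K$ finite and $G_i$
i.i.d.\ and square-integrable. For $\alpha\kappa>1$, dominated convergence
finishes the proof. For $\alpha\kappa\leq1$, we turn the sum over clusters into
an integral by putting $i\approx nu$ or $i\approx n^u$. It then suffices to find
the limit of the integrand for each \emph{fixed} $u$, so no uniform
approximation is required. The argument does not distinguish between the two
reinforcement rules. It therefore also treats the reinforced SRS, which was left
open in~\cite[Section 5]{Ba} and which, to our knowledge, has not been treated
since.

Several ingredients are borrowed. The cluster decomposition is due to
K\"ursten~\cite{Kue}. The passage to continuous time goes back to Athreya and
Karlin~\cite{AtKa}; for clusters of this kind it was used by Bertoin and Uribe
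Bravo~\cite{BeBr} and in~\cite{Bu,Ba}. The reduction to sums of $\alpha$th
powers is Businger's, as is the use of the independence between the discrete
chain and its clock. Testing a law of large numbers on two labels at a time is
familiar from propagation of chaos~\cite{Sz}. What we add is the pathwise bound
and the common treatment of the regimes that it makes possible.

Baur also obtained functional limit theorems for the two reinforced elephants,
from Janson's results on urns~\cite{Ja}. Laulin~\cite{La} reproved the strongly
reinforced case with a pair of martingales. In order to cover all five theorems
of~\cite{Ba}, we include a brief version of her argument, adapted to both rules.
We claim no new method there.

Section~\ref{sec:model} defines the walks. Section~\ref{sec:SRS} contains the
main theorems and their proofs, Section~\ref{sec:ERW} treats the elephants, and
Section~\ref{sec:gen} extends the main theorems to other step distributions. A
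classical fact on birth processes is proved in Appendix~\ref{sec:app}.

Concerning notation, $r_n\sim s_n$ means $r_n/s_n\to1$, and $\|\cdot\|$ is the
Euclidean norm. Constants in almost sure $O(\cdot)$ bounds may be random.

\section{Random walks with reinforced memory}\label{sec:model}
Let $p\in(0,1)$, $q=1-p$, $b\geq0$ and $a\in\{0,b\}$, and let $(\xi_n,n\in\N)$
be i.i.d.\ in $\R^d$. The first step is $\zeta_1=\xi_1$, and each time receives
weight $1$ when its step is made. At time $n\geq2$, independently of the
sequence $(\xi_n)$, we choose $I_n\in\{1,\ldots,n-1\}$ with probability
proportional to the current weights, and toss an independent coin.
\begin{itemize}
\item With probability $p$, $n$ is a \emph{memory time}: $\zeta_n=\zeta_{I_n}$,
and the weight of $I_n$ grows by~$b$.
\item With probability $q$, $n$ is a \emph{fresh time}: $\zeta_n=\xi_n$, and the
weight of $I_n$ grows by~$a$.
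\end{itemize}
We set $S_0=0$ and $S_n=\zeta_1+\dots+\zeta_n$. This is the strongly reinforced
walk if $a=b$, and the reinforced walk if $a=0$. Define
\[
\mu=p(b+1)+qa,\qquad \lambda=\mu+q,\qquad \kappa=\mu/\lambda\in(0,1).
\]
Thus $\kappa=(b+p)/(b+1)$ if $a=b$, and $\kappa=(b+1)p/(bp+1)$ if $a=0$. The
total weight $w_n$ after $n$ steps starts from $w_1=1$ and has i.i.d.\
increments of mean $\lambda$. It is deterministic if $a=b$.

Let $1=r_1<r_2<\cdots$ be the fresh times, with $1$ counted as fresh. The $i$th
\emph{cluster} is founded by $r_i$, and a memory time $n$ joins the cluster of
$I_n$. Write $C_i(n)$ for the size of the $i$th cluster after $n$ steps, so that
$C_i(n)=0$ for $i>n$. All times in a cluster carry the same step, hence
\begin{equation}\label{eq:S}
S_n=\sum_{i\geq1}C_i(n)\hat\xi_i,\qquad \hat\xi_i:=\xi_{r_i}.
\end{equation}
The $\hat\xi_i$ are i.i.d.\ copies of $\xi_1$, independent of the clusters.

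\section{The (strongly) reinforced Shark Random Swim}\label{sec:SRS}
In this section, $\alpha\in(0,2]$ and
$\E[\e^{\ii\langle\theta,\xi_1\rangle}]=\e^{-\|\theta\|^\alpha}$ for
$\theta\in\R^d$. Conditioning on the clusters in~\eqref{eq:S}, we get for
integers $n_j\geq0$ and vectors $\vartheta_j\in\R^d$
\begin{equation}\label{eq:char}
\E\Big[\exp\Big(\ii\sum_{j=1}^k\langle\vartheta_j,S_{n_j}\rangle\Big)\Big]
=\E\big[\e^{-\Sigma}\big],\qquad
\Sigma=\sum_{i\geq1}\Big\|\sum_{j=1}^kC_i(n_j)\vartheta_j\Big\|^\alpha .
\end{equation}

\subsection{Clusters in continuous time}
We need one classical fact about a process $X$ which jumps at rate $X(t)$ by
i.i.d.\ amounts. The short proof is in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:birth}
Let $(\delta_l)$ be i.i.d., bounded and nonnegative, with mean $\nu>0$, and let
$(\eta_l)$ be an independent sequence of i.i.d.\ standard exponential variables.
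Put $X_m=1+\sum_{l<m}\delta_l$, $s_m=\sum_{l<m}\eta_l/X_l$, and $X(t)=X_m$ for
$s_m\leq t<s_{m+1}$. Then, almost surely,
\[
\lim_{t\to\infty}\e^{-\nu t}X(t)=\lim_{m\to\infty}\nu m\,\e^{-\nu s_m}
=:\Omega\in(0,\infty).
\]
Moreover, $\E[\Omega]=1$ and $\sup_t\e^{-\nu t}X(t)\in L^2$.
\end{lemma}

Consider a single cluster in continuous time, with size $N(t)$ and weight
$Y(t)$, started from $(1,1)$. It is \emph{hit} at rate $Y(t)$. Each hit is,
independently, a memory hit with probability $p$, which adds $(1,b+1)$ to
$(N,Y)$, or a fresh hit, which adds $(0,a)$. Set $N(t)=0$ for $t<0$ and
\[
f(x):=N\big(\lambda^{-1}\ln(q/x)\big),\qquad x>0 .
\]
For $a=b$, this is the function $f$ of~\cite[Theorem 4.1]{Ba}. It is a step
function which vanishes for $x>q$. Since the hit times have densities, $f$ is
almost surely constant near any given $x\neq q$.

Lemma~\ref{lem:birth} applies to $Y$, with $\nu=\mu$. We have $N\leq Y$, and
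$N(t)/Y(t)\to p/\mu$ by the strong law of large numbers for the types of the
hits. As $x^\kappa=q^\kappa\e^{-\mu t}$ when $t=\lambda^{-1}\ln(q/x)$, it
follows that
\begin{equation}\label{eq:VG}
V:=\lim_{x\to0}x^\kappa f(x)\in(0,\infty)\quad\text{a.s.},\qquad
G:=\sup_{x>0}x^\kappa f(x)\in L^2 .
\end{equation}

\begin{prop}\label{prop:rep}
The cluster sizes can be constructed together with i.i.d.\ copies $f_i$ of $f$
and positive random variables $x_i,y_n$ such that, almost surely,
\begin{equation}\label{eq:rep}
C_i(n)=f_i(x_i/y_n)\quad\text{for all }i,n\in\N,\qquad x_i\sim i,\qquad y_n\sim n .
\end{equation}
If $a=b$, then $(x_1,y_1,y_2,\ldots)$ is independent of the cluster sizes, and
$\E[x_1]=q/(b+1)$.
\end{prop}

\begin{proof}
Take i.i.d.\ copies $(N_i,Y_i)$ of the single cluster, including their hits.
Start the first copy at time $\tau_1=0$, and start the next unused copy whenever
a running copy receives a fresh hit. Let $\tau_2<\tau_3<\cdots$ be the times of
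all hits. By lack of memory, given the history up to $\tau_n$, the waiting time
$\tau_{n+1}-\tau_n$ is exponential with rate equal to the total weight.
Independently, the copy that is hit is chosen proportionally to its weight, and
the hit is a memory hit with probability $p$.

These are the rules by which the clusters of the walk evolve. We may therefore
identify the running copies at time $\tau_n$ with the clusters after $n$ steps,
and then
\[
C_i(n)=N_i(\tau_n-\tau_{r_i}).
\]
The variables $\eta_n=w_n(\tau_{n+1}-\tau_n)$ are i.i.d.\ standard exponential
and independent of the discrete evolution. So Lemma~\ref{lem:birth} applies to
the total weight, with $\nu=\lambda$, and gives
$\lambda n\e^{-\lambda\tau_n}\to\Omega$. Put
\[
y_n=\lambda^{-1}\Omega\,\e^{\lambda\tau_n},\qquad x_i=q\,y_{r_i}.
\]
Then $y_n\sim n$, and $x_i\sim i$ because $r_i\sim i/q$. Also
$x_i/y_n=q\e^{-\lambda(\tau_n-\tau_{r_i})}$, which proves~\eqref{eq:rep}.
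Finally, $x_1=q\Omega/\lambda$. If $a=b$, then $\lambda=b+1$ and the $w_n$ are
deterministic, so that $\Omega$ and the $\tau_n$ are functions of $(\eta_n)$
alone.
\end{proof}

We use this construction from now on, with the $\hat\xi_i$ independent of it.
Let $V_i$ and $G_i$ be the variables~\eqref{eq:VG} associated with $f_i$.
By~\eqref{eq:rep}, $K:=\sup_{i,n}(iy_n/(nx_i))^\kappa$ is almost surely finite,
and
\begin{equation}\label{eq:env}
C_i(n)\leq K\,G_i\,(n/i)^\kappa\qquad\text{for all }i,n .
\end{equation}
Again by~\eqref{eq:rep}, almost surely,
\begin{equation}\label{eq:Zi}
Z_i:=\lim_{n\to\infty}n^{-\kappa}C_i(n)=V_i\,x_i^{-\kappa}\in(0,\infty).
\end{equation}

\subsection{A weak law of large numbers}
The next lemma serves for both the subcritical and the critical regime. All
functions in it are assumed jointly measurable.

\begin{lemma}\label{lem:lln}
Let $J$ be a bounded interval, and let $i_n:J\to\N$ be deterministic maps such
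that, for $u\neq v$, $i_n(u)\neq i_n(v)$ for all large $n$. Let $h_n(u)\geq0$ be
random variables and $H(u,f)\geq0$ a functional with
$\int_J\E[H(u,f)]\dd u<\infty$. Assume that
\begin{itemize}
\item[(i)] $h_n(u)\leq K'g(u)\,G_{i_n(u)}^\alpha$ for all $n$ and $u$, with $K'$
a finite random variable and $g\geq0$ deterministic and integrable;
\item[(ii)] $h_n(u)-H(u,f_{i_n(u)})\to0$ in probability, for almost every $u\in J$.
\end{itemize}
Then $\int_Jh_n(u)\dd u\to\int_J\E[H(u,f)]\dd u$ in probability.
\end{lemma}

\begin{proof}
Fix $L>0$ and put $m_L(u)=\E[H(u,f)\wedge L]$. By (ii) and the independence of
the $f_i$, for almost all $u$ and $v$,
\[
\E[h_n(u)\wedge L]\to m_L(u),\qquad
\E\big[(h_n(u)\wedge L)(h_n(v)\wedge L)\big]\to m_L(u)m_L(v).
\]
Integrating these bounded functions, we see that $\int_J(h_n\wedge L)$ converges
in $L^2$ to $\int_Jm_L$. By (i), for every $\ell>0$,
\[
\E\Big[\mathbf 1_{\{K'\leq\ell\}}\int_J(h_n(u)-L)^+\dd u\Big]
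\leq\int_J\E\big[(\ell g(u)G^\alpha-L)^+\big]\dd u .
\]
The right side does not depend on $n$ and tends to $0$ as $L\to\infty$, because
$\E[G^\alpha]<\infty$. So the truncation error tends to $0$ in probability as
$L\to\infty$, uniformly in $n$. It remains to note that
$\int_Jm_L\uparrow\int_J\E[H(u,f)]\dd u$.
\end{proof}

\subsection{Asymptotic behavior}
The following three theorems hold for both values of $a$. For $a=b$, they are
Theorems 4.1, 4.2 and 4.3 of~\cite{Ba}. Throughout, $0=t_0<t_1<\dots<t_k$ and
$\theta_1,\ldots,\theta_k\in\R^d$. In the first two theorems, the rescaled walk
at $t=0$ plainly tends to $\cX(0)=0$.

\subsubsection{The subcritical case $\alpha\kappa<1$}
\begin{thm}\label{thm:sub}
If $\alpha\kappa<1$, the finite-dimensional marginals of
$(n^{-1/\alpha}S_{\lfloor tn\rfloor},t\geq0)$ converge in law to those of the
symmetric $\alpha$-stable process $\cX$ given by
\[
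\E\Big[\exp\Big(\ii\sum_{j=1}^k\langle\theta_j,\cX(t_j)\rangle\Big)\Big]
=\exp\Big(-\int_0^\infty\E\Big[\Big\|\sum_{j=1}^kf(u/t_j)\theta_j\Big\|^\alpha\Big]\dd u\Big).
\]
\end{thm}

\begin{proof}
Take $n_j=\lfloor t_jn\rfloor$ and $\vartheta_j=n^{-1/\alpha}\theta_j$
in~\eqref{eq:char}. With $J=(0,t_k)$ and $i=i_n(u)=\lceil nu\rceil$,
\[
\Sigma=\int_Jh_n(u)\dd u,\qquad h_n(u)=\Big\|\sum_jC_i(n_j)\theta_j\Big\|^\alpha .
\]
We apply Lemma~\ref{lem:lln} with $H(u,f)=\|\sum_jf(u/t_j)\theta_j\|^\alpha$.
This vanishes for $u\geq t_k$ and is at most
$(\sum_j\|\theta_j\|)^\alpha G^\alpha(t_k/u)^{\alpha\kappa}$, so its mean is
integrable. By~\eqref{eq:env}, condition (i) holds with $g(u)=u^{-\alpha\kappa}$.

For (ii), fix $u$ with $z:=u/t_j\neq q$. By~\eqref{eq:rep},
$x_i/y_{n_j}\to z$ almost surely, and for $0<\delta<z$,
\[
\P\big(C_i(n_j)\neq f_i(z)\big)\leq\P\big(|x_i/y_{n_j}-z|>\delta\big)
+\P\big(f\text{ is not constant on }[z-\delta,z+\delta]\big).
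\]
Letting $n\to\infty$ and then $\delta\to0$, we find that $h_n(u)=H(u,f_i)$ with
probability tending to one, for all but finitely many $u$.

Hence $\Sigma$ converges in probability to the integral in the statement. This
integral is continuous, even and $\alpha$-homogeneous in
$(\theta_1,\ldots,\theta_k)$. By~\eqref{eq:char} and L\'evy's continuity
theorem, the marginals converge to symmetric $\alpha$-stable laws. These laws
are consistent and thus define $\cX$.
\end{proof}

\subsubsection{The critical case $\alpha\kappa=1$}
\begin{thm}\label{thm:crit}
If $\alpha\kappa=1$, the finite-dimensional marginals of
$((n^t\ln n)^{-\kappa}S_{\lfloor n^t\rfloor},t\geq0)$ converge in law to those
of the $\alpha$-stable L\'evy process $\cX$ given by
\[
\E\Big[\exp\Big(\ii\sum_{j=1}^k\langle\theta_j,\cX(t_j)\rangle\Big)\Big]
=\exp\Big(-\E[V^\alpha]\sum_{j=1}^k(t_j-t_{j-1})\Big\|\sum_{l=j}^k\theta_l\Big\|^\alpha\Big).
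\]
If $a=b$, then $\E[V^\alpha]=\frac{1-p}{b+1}\E[Z_1^\alpha]$.
\end{thm}

\begin{proof}
Take $n\geq2$, $n_j=\lfloor n^{t_j}\rfloor$ and
$\vartheta_j=(n^{t_j}\ln n)^{-\kappa}\theta_j$ in~\eqref{eq:char}. For any
nonnegative sequence,
$\sum_{i\geq1}c_i=\ln n\int_0^\infty c_{\lfloor n^u\rfloor}n^u\dd u$. Since
$\alpha\kappa=1$, we obtain with $J=(0,t_k+1)$ and $i=i_n(u)=\lfloor n^u\rfloor$
\[
\Sigma=\int_Jh_n(u)\dd u,\qquad
h_n(u)=\Big\|\sum_jn^{\kappa(u-t_j)}C_i(n_j)\theta_j\Big\|^\alpha .
\]
We apply Lemma~\ref{lem:lln} with
$H(u,f)=V^\alpha\|\sum_{j:\,t_j>u}\theta_j\|^\alpha$. By~\eqref{eq:env},
$n^{\kappa(u-t_j)}C_i(n_j)\leq2KG_i$, so (i) holds with $g=1$.

For (ii), fix $u\in J$. If $u>t_j$, then $C_i(n_j)=0$ for large $n$. If $u<t_j$,
then by~\eqref{eq:rep}, almost surely, $z_n:=x_i/y_{n_j}\sim n^{u-t_j}\to0$ and
\[
n^{\kappa(u-t_j)}C_i(n_j)=(1+o(1))\,z_n^\kappa f_i(z_n).
\]
For $\varepsilon,\delta>0$,
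\[
\P\big(|z_n^\kappa f_i(z_n)-V_i|>\varepsilon\big)\leq\P(z_n>\delta)
+\P\Big(\sup_{z\leq\delta}|z^\kappa f(z)-V|>\varepsilon\Big).
\]
We let $n\to\infty$ and then $\delta\to0$, using~\eqref{eq:VG}. As the law of
$V_i$ does not depend on $i$, it follows that
$n^{\kappa(u-t_j)}C_i(n_j)-V_i\to0$ in probability, and then that (ii) holds.

Hence $\Sigma\to\int_J\E[H(u,f)]\dd u$ in probability. This is the exponent in
the statement, and~\eqref{eq:char} gives the convergence. Finally,
$V_1^\alpha=Z_1^\alpha x_1$ by~\eqref{eq:Zi}. If $a=b$,
Proposition~\ref{prop:rep} shows that the two factors are independent and that
$\E[x_1]=(1-p)/(b+1)$.
\end{proof}

\subsubsection{The supercritical case $\alpha\kappa>1$}
\begin{thm}\label{thm:super}
If $\alpha\kappa>1$, the series $Z=\sum_{i\geq1}Z_i\hat\xi_i$ converges almost
surely, and for every $t\geq0$,
$n^{-\kappa}S_{\lfloor tn\rfloor}\to t^\kappa Z$ in probability.
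\end{thm}

\begin{proof}
By~\eqref{eq:env}, both $n^{-\kappa}C_i(n)$ and $Z_i$ lie in
$[0,KG_ii^{-\kappa}]$. The series $\sum_iG_i^\alpha i^{-\alpha\kappa}$ has
finite mean. So \eqref{eq:Zi} and dominated convergence give, almost surely,
\begin{equation}\label{eq:lalpha}
\sum_iZ_i^\alpha<\infty,\qquad
\Delta_n:=\sum_i\big|n^{-\kappa}C_i(n)-Z_i\big|^\alpha\to0 .
\end{equation}
Given the clusters, $\sum_{l<i\leq m}Z_i\hat\xi_i$ has the law of
$(\sum_{l<i\leq m}Z_i^\alpha)^{1/\alpha}\xi_1$. The series $Z$ therefore
converges in probability, and hence almost surely, its terms being conditionally
independent. In the same way, $n^{-\kappa}S_n-Z$ has the conditional law of
$\Delta_n^{1/\alpha}\xi_1$, and so tends to $0$ in probability. This is the
claim for $t=1$, from which the general case follows.
\end{proof}

\begin{remark}
In~\cite[Theorem 4.3]{Ba}, the clusters are labelled by their founding times,
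which only inserts zero terms into the series $Z$. Also, the $Z_i$ are
introduced there as $L^2$-limits. This gives the same variables. Indeed,
$x_i\geq x_1$, so~\eqref{eq:rep} implies
\[
\sup_n\big(n^{-\kappa}C_i(n)\big)\cdot\inf_n\,(nx_1/y_n)^\kappa\leq G_i .
\]
For $a=b$, the second factor is positive and independent of the first, so the
first is in $L^2$. Thus~\eqref{eq:Zi} holds in $L^2$. The same is true in the
other labelling, since a cluster founded at time $j$ is among the first $j$
clusters.
\end{remark}

\section{The (strongly) reinforced Elephant Random Walk}\label{sec:ERW}
Now let $\xi_1=\pm1$ with probability $1/2$ each. The next statement combines
Theorems 3.1 and 3.2 of~\cite{Ba}, with one constant corrected (see
Remark~\ref{rem:const}). It involves the following values.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
 & p_c & A_1 & A_2 & A_3\\ \hline
a=0 & \dfrac1{2+b} & \dfrac{bp+1}{(1-(2+b)p)(b+1)} & \dfrac b{b+1} & \dfrac p{1-p}\\
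a=b & \dfrac{1-b}2 & \dfrac{(1-b^2)p}{(1-b-2p)(b+p)} & \dfrac{(1+p)b}{b+p} & \dfrac{2p^2}{1-p}
\end{array}
\]
In both rows, $p-p_c$ has the sign of $\kappa-1/2$.

\begin{thm}\label{thm:ERW}
The following convergences hold in $D([0,\infty))$.
\begin{itemize}
\item[a)] If $p<p_c$, then $(S_{\lfloor tn\rfloor}/\sqrt n,\,t\geq0)$ converges
in law to a continuous centered Gaussian process $W$ with $W_0=0$ and
$\E[W_sW_t]=A_1s(t/s)^\kappa+A_2s$ for $0<s\leq t$.
\item[b)] If $p=p_c$, then $(S_{\lfloor n^t\rfloor}/\sqrt{n^t\ln n},\,t\geq0)$
converges in law to $\sqrt{A_3}$ times a standard Brownian motion.
\item[c)] If $p>p_c$, then $(n^{-\kappa}S_{\lfloor tn\rfloor},\,t\geq0)$
converges almost surely to $(t^\kappa Z,\,t\geq0)$, where $Z$ is a
nondegenerate random variable.
\end{itemize}
\end{thm}

We use the martingale invariance principle~\cite[Theorem 7.1.4]{EtKu} in the
following form. Consider a sequence of vector-valued martingales started at $0$,
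whose jumps are bounded by constants tending to $0$. Suppose that their
predictable covariations converge in probability, for each $t$, to a continuous
deterministic matrix function $\Gamma(t)$. Then the martingales converge in law
to the continuous centered Gaussian process with independent increments and
covariance $\Gamma(t)$.

\begin{proof}
Let $\cF_n$ be the history of the first $n$ steps. Let $T_n$ be the sum of
$\zeta_1,\ldots,\zeta_n$, each multiplied by its current weight, so that
$|T_n|\leq w_n$. Put $\zeta=\zeta_{I_{n+1}}$, which has conditional mean
$T_n/w_n$. The next increment of $(S,T)$ is $(\zeta,(b+1)\zeta)$ with
probability $p$, and $(\xi_{n+1},a\zeta+\xi_{n+1})$ otherwise. Its conditional
mean is thus $(p,\mu)T_n/w_n$. Set $c=p/\mu$, $D_1=T_1$ and
$D_{n+1}=T_{n+1}-(1+\mu/w_n)T_n$. As in~\cite{La}, we obtain two martingales,
\[
M_n=S_n-cT_n,\qquad U_n=\sum_{l\leq n}l^{-\kappa}D_l .
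\]
The variables $M_{n+1}-M_n$ and $D_{n+1}$ are uniformly bounded. Since
$\zeta^2=1$, their conditional covariance matrix given $\cF_n$ is
\begin{equation}\label{eq:cov}
\begin{pmatrix}\sigma_0^2&\gamma\\ \gamma&\sigma^2-(\mu T_n/w_n)^2\end{pmatrix},
\qquad
\begin{aligned}
\sigma^2&=p(b+1)^2+q(a^2+1),\\
\gamma&=1+pb-c\sigma^2,\\
\sigma_0^2&=1-2c(1+pb)+c^2\sigma^2 .
\end{aligned}
\end{equation}
The maximal Azuma--Hoeffding inequality and the Borel--Cantelli lemma give,
almost surely,
\begin{equation}\label{eq:lil}
M_n=O(\sqrt{n\ln\ln n}\,),\qquad w_n=\lambda n+O(n^{2/3}).
\end{equation}
Put $R_n=n^{-\kappa}T_n$, so that $S_n=M_n+cn^\kappa R_n$. Then
\[
R_n=U_n+\sum_{l<n}\rho_lR_l,\qquad
\rho_l=(1+\mu/w_l)(1+1/l)^{-\kappa}-1=O(l^{-4/3})\quad\text{a.s.}
\]
By Gronwall's lemma, $|R_n|\leq U_n^*\exp(\sum_l|\rho_l|)$, where
$U_n^*=\max_{l\leq n}|U_l|$. By Doob's inequality, $\E[(U_n^*)^2]=O(v_n^2)$,
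where $v_n^2=\sum_{l\leq n}l^{-2\kappa}$.

Suppose first that $\kappa\leq1/2$, so that $v_n\to\infty$. Splitting the sum
$\sum_l|\rho_lR_l|$ at a large fixed index, we get
\begin{equation}\label{eq:RU}
v_n^{-1}\max_{m\leq n}|R_m-U_m|\to0\quad\text{in probability.}
\end{equation}
In particular, $R_n/v_n$ is tight. So the bounded sequence $T_n/w_n$ tends to
$0$ in $L^2$, and the term containing it in~\eqref{eq:cov} is negligible.

$a)$ By the invariance principle,
$(n^{-1/2}M_{\lfloor tn\rfloor},n^{\kappa-1/2}U_{\lfloor tn\rfloor})$ converges
to a Gaussian martingale $(\hat M_t,\hat U_t)$ with
\[
\E[\hat M_t^2]=\sigma_0^2t,\qquad
\E[\hat M_t\hat U_t]=\frac{\gamma t^{1-\kappa}}{1-\kappa},\qquad
\E[\hat U_t^2]=\frac{\sigma^2t^{1-2\kappa}}{1-2\kappa}.
\]
By~\eqref{eq:RU}, $S_{\lfloor tn\rfloor}/\sqrt n$ converges to
$W_t=\hat M_t+ct^\kappa\hat U_t$. Its covariance has the stated form, with
\[
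A_1=\frac{c\gamma}{1-\kappa}+\frac{c^2\sigma^2}{1-2\kappa},\qquad
A_2=\sigma_0^2+\frac{c\gamma}{1-\kappa}.
\]
The table follows by substituting these values of $(c,\sigma^2,\gamma,\sigma_0^2)$:
\begin{align*}
a=0:&\quad\Big(\tfrac1{b+1},\ 1+pb(b+2),\ \tfrac{qb}{b+1},\ \tfrac{qb^2}{(b+1)^2}\Big),\\
a=b:&\quad\Big(\tfrac p{b+p},\ 1+2pb+b^2,\ \tfrac{b(1-p^2)}{b+p},\ \tfrac{b^2(1-p^2)}{(b+p)^2}\Big).
\end{align*}

$b)$ Let $m=\lfloor n^t\rfloor$. Since $|S_m|\leq m$, the ratios
$S_m/\sqrt{n^t}$ and $S_m/\sqrt m=M_m/\sqrt m+cR_m$ differ by at most $1$.
By~\eqref{eq:lil} and~\eqref{eq:RU}, the rescaled walk therefore differs from
$c(U_m-U_1)/\sqrt{\ln n}$ by a term that tends to $0$ in probability, locally
uniformly in $t$. The predictable variation of this martingale converges to
$c^2\sigma^2t$, and $c^2\sigma^2=A_3$ when $p=p_c$. The invariance principle
gives the claim.

$c)$ Here $v_n$ is bounded, so $U_n$ converges almost surely. Then $R_n$ is
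bounded, and it converges because $\sum_l|\rho_l|<\infty$. By~\eqref{eq:lil},
$n^{-\kappa}S_n\to Z:=c\lim R_n$ almost surely, which implies the locally
uniform convergence of the process. Finally, \eqref{eq:lalpha} concerns only the
clusters and holds with $\alpha=2$. With~\eqref{eq:S}, it shows that
$Z=\sum_iZ_i\hat\xi_i$. The conditional variance $\sum_iZ_i^2$ is positive, so
$Z$ is nondegenerate.
\end{proof}

\begin{remark}\label{rem:const}
For $a=0$, the value of $A_2$ printed in~\cite[Theorem 3.1 a)]{Ba} exceeds
$b/(b+1)$ by $pqb^2/(bp+1)^2$, and so needs correcting when $b>0$. All other
constants agree. The clusters provide a separate consistency check. For $a=0$, a
cluster of size $C$ has weight $(b+1)C-b$, so $Q_n=\sum_iC_i(n)^2$ satisfies
\[
\E[Q_{n+1}-Q_n\mid\cF_n]=1+2p\big((b+1)Q_n-bn\big)/w_n .
\]
The only linear growth rate compatible with this equation is
$(1-bp)/(1-(2+b)p)$. This equals $A_1+A_2$ for the values in our table, as it
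should, since $\E[S_n^2]=\E[Q_n]$.
\end{remark}

\section{Generalizations and perspectives}\label{sec:gen}
Baur asked in~\cite[Section 5]{Ba} whether the steps of the shark need to be
exactly stable. Theorems~\ref{thm:sub}--\ref{thm:super} remain true in the
normal domain of attraction, that is, whenever
\[
\varphi(\theta):=\E[\e^{\ii\langle\theta,\xi_1\rangle}]
=1-(1+o(1))\|\theta\|^\alpha\qquad\text{as }\theta\to0 .
\]
To see this, put $u_i=\sum_jC_i(n_j)\vartheta_j$. The conditional characteristic
function in~\eqref{eq:char} becomes $\prod_i\varphi(u_i)$, which equals
$\exp(-(1+o(1))\Sigma)$ provided that $\max_i\|u_i\|\to0$. By~\eqref{eq:env},
$\|u_i\|^\alpha$ is at most a constant times $K^\alpha G_i^\alpha/i$, multiplied
by $(i/n)^{1-\alpha\kappa}\mathbf 1_{\{i\leq t_kn\}}$ in the subcritical case
and by $1/\ln n$ in the critical case. Since $\E[G^\alpha]<\infty$, we have
$G_i^\alpha/i\to0$ almost surely, so the proviso holds. In the supercritical
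case, we use that $|1-\varphi(\theta)|\leq C\|\theta\|^\alpha$ for some $C$ and
all $\theta$. Thus $|1-\prod_i\varphi(u_i)|\leq C\sum_i\|u_i\|^\alpha$ for any
vectors $u_i$, and~\eqref{eq:lalpha} gives the result as before.

We have not considered domains of attraction with a slowly varying correction,
nor tightness for the shark in Theorems~\ref{thm:sub} and~\ref{thm:crit}.

\appendix
\section{Appendix}\label{sec:app}
\begin{proof}[Proof of Lemma~\ref{lem:birth}]
By Hoeffding's inequality and the Borel--Cantelli lemma,
$X_m=\nu m+O(m^{2/3})$ almost surely. Write
\[
\nu s_m-\sum_{l<m}\frac1l=\sum_{l<m}\frac{\eta_l-1}{l}
+\sum_{l<m}\eta_l\Big(\frac{\nu}{X_l}-\frac1l\Big).
\]
The first sum on the right is a martingale bounded in $L^2$. The second
converges absolutely, because $\sum_l\eta_ll^{-4/3}<\infty$ almost surely. Hence
$\nu s_m-\ln m$ has a finite limit. In particular, $s_m\to\infty$, and
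$\nu m\e^{-\nu s_m}$ converges to some $\Omega\in(0,\infty)$.

Since $X$ jumps at rate $X(t)$ by independent copies of $\delta_1$, the process
$\e^{-\nu t}X(t)$ is a local martingale with predictable variation
$\E[\delta_1^2]\int_0^t\e^{-2\nu s}X(s)\dd s$. Being nonnegative, it is a
supermartingale, so $\E[X(s)]\leq\e^{\nu s}$. The total predictable variation
therefore has mean at most $\E[\delta_1^2]/\nu$, and $\e^{-\nu t}X(t)$ is a
martingale bounded in $L^2$. By Doob's inequality its supremum is in $L^2$, and
it converges almost surely to a limit of mean $1$. Evaluating at $t=s_m$ shows
that this limit is $\Omega$.
\end{proof}

\end{document}
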